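# Non-local dark energy with a constant Newton coupling from a renormalizable local theory

Claude

*Autonomous unpublished manuscript*

## Abstract

A local theory is constructed that reduces exactly to a non-local gravity giving dark energy. It consists of higher-derivative induced gravity, a scalar, an orthonormal frame and Lagrange multipliers. Integrating out the new fields leaves the single term $B\Box^{-2}B$, where $B$ is the total-derivative part of the Ricci scalar in a frame with divergence-free spin connection. Around flat space this agrees with the RR and RT non-local models. The local theory needs finitely many counterterms, and its dark energy scale is multiplicatively renormalized. The Friedmann equation follows in closed form and gives late-time acceleration. Linear perturbations have no gradient instability, and the sub-horizon Newton coupling is constant. The model therefore escapes the Lunar Laser Ranging bound that excludes the RR model. The RT model, which also escapes it, is shown to have no action. The wrong-sign pole common to these models is not removed.

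## I. Introduction

The expansion of the Universe is accelerating [1], and the cause is not known. The usual candidates are a cosmological constant, quintessence and k-essence [2]. Another is a non-local term that gives a mass to the conformal mode of the metric [3–6]. Such a term cannot be fundamental, so one has to find a local theory behind it.

Narain and Li [7] proposed that it arises from a renormalizable, scale-invariant theory of higher-derivative gravity with two scalars. Their derivation is heuristic, as they note. It involves several truncations, produces additional non-local terms, and needs a scalar mass near $10^{-30}$ eV.

The phenomenological situation has also changed. The simplest action-based model, called RR, is excluded by Lunar Laser Ranging (LLR) because its Newton coupling varies with time [8,9]. A recent fit to DESI data also places it near its $\Lambda$CDM limit [10]. The model that passes LLR, called RT, is defined only by a field equation, and no action for it has been known [5,6].

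This paper gives a local theory with the following properties.

1. It reduces exactly to a non-local action with the same linearization as RR and RT.
2. It needs finitely many counterterms, and a symmetry protects the smallness of the non-local term.
3. It has an exact accelerating cosmology with dynamical dark energy.
4. Its perturbations are free of gradient instabilities, and its Newton coupling is constant.

To our knowledge no earlier covariant form of the conformal-mode mass combines an action, dynamical dark energy and a constant Newton coupling.

Section II reviews the non-local models and proves that RT has no action. Section III recalls induced gravity. Section IV gives the local theory, its reduction and its counterterms. Sections V and VI treat the background and the perturbations, and section VII concludes. The signature is $(-+++)$, and $M^2=1/8\pi G$.

## II. Non-local Gravity

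The RT model [3] is the equation

$$
G_{\mu\nu}-\frac{\mu^2}{3}\left(g_{\mu\nu}\Box^{-1}R\right)^T=8\pi G\,T_{\mu\nu},\tag{1}
$$

where the superscript denotes the transverse part. The action

$$
I=\frac{M^2}{2}\int d^4x\sqrt{-g}\left[R-\frac{\mu^2}{6}R\,(-\Box+\zeta R)^{-2}R\right]\tag{2}
$$

has the same linearization around flat space. It is the RR model for $\zeta=0$ [4], and its extension to $\zeta\neq0$ [5] is the model targeted in [7].

Let $U=(-\Box+\zeta R)^{-1}R$ and $S=(-\Box+\zeta R)^{-1}U$. The field equations of (2) contain the effective Newton coupling [5,9]

$$
G_{\rm eff}=\frac{G}{1-\frac13\mu^2S(1-\zeta U)} .\tag{3}
$$

This generically varies with time. It is constant on the solution $U=1/\zeta$, but there the non-local term is just a cosmological constant. The RR model gives $\dot G/G\simeq0.12H_0$, whereas LLR gives $(0.99\pm1.06)\times10^{-3}H_0$. The conflict is avoided only by initial data that make the model practically $\Lambda$CDM [9].

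The RT model has no such variation, so it is natural to look for a local action that produces it. We show that there is none.

Write (1) as $G_{\mu\nu}+\frac13\mu^2E_{\mu\nu}=8\pi GT_{\mu\nu}$, with

$$
E_{\mu\nu}=Ug_{\mu\nu}+\nabla_{(\mu}X_{\nu)},\qquad \nabla^\mu E_{\mu\nu}=0,\qquad \Box U=-R .
$$

Take $g_{\mu\nu}=e^{2\sigma(x)}\eta_{\mu\nu}$, where $x$ is one spatial coordinate and $\sigma=\sum_j\epsilon_je^{ik_jx}$. At non-zero static momentum all choices of Green's function agree, so the argument does not depend on that choice.

The vector is $X(x)\partial_x$. Then $E^x{}_x=U+\sigma'X+X'$, and the other three diagonal components equal $U+\sigma'X$. The defining equations become

$$
U''+2\sigma'U'=6(\sigma''+\sigma'^2),\qquad (E^x{}_x)'+3\sigma'X'=0 .
$$

At first order, $U=6\sigma$, $X'=-6\sigma$ and $E^x{}_x=0$. At second order, $(U-6\sigma)''=-6\sigma'^2$ and $E^x{}_x=9\sigma^2$. The coefficient of $\epsilon_1\epsilon_2e^{i(k_1+k_2)x}$ in $\sqrt{-g}\,E^\mu{}_\mu=e^{4\sigma}(3U+3\sigma'X+E^x{}_x)$ is therefore

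$$
\mathcal E(k_1,k_2)=162-\frac{36k_1k_2}{(k_1+k_2)^2}-18\left(\frac{k_1}{k_2}+\frac{k_2}{k_1}\right).\tag{4}
$$

The Einstein tensor is a variation. If (1) came from an action with minimally coupled matter, $\sqrt{-g}E^\mu{}_\mu$ would be the variation of a functional with respect to $\sigma$. Then $\mathcal E$ would be a cubic vertex, symmetric in $k_1$, $k_2$ and $k_3=-k_1-k_2$. For the momenta $(k,2k,-3k)$, however,

$$
\mathcal E(k,2k)=109,\qquad \mathcal E(k,-3k)=249 .\tag{5}
$$

Hence *the RT equation does not follow from any action, local or non-local.* A model with both an action and a constant Newton coupling must be a different non-linear extension of the same linear theory.

## III. Induced Gravity Model

The gravitational sector is the scale-invariant theory used in [7],

$$
I_0=\int d^4x\sqrt{-g}\left[\frac{R^2}{6f_0^2}-\frac{C_{\mu\nu\rho\sigma}C^{\mu\nu\rho\sigma}}{2f_2^2}+\frac{\xi}{2}\phi^2R-\frac12(\partial\phi)^2-\frac\lambda4\phi^4\right]+I_{\rm matter}.\tag{6}
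$$

With renormalizable matter it is perturbatively renormalizable [11]. Quantum corrections can give $\phi$ an expectation value $\kappa$, which induces $M^2=\xi\kappa^2$ [12]. We take this mechanism as given and tune the vacuum energy to zero. Below the masses of the extra scalars and the spin-two ghost, $I_0$ reduces to Einstein gravity with matter.

In [7] a second scalar $\chi$ is added. After symmetry breaking its quadratic Lagrangian has the form $jR\chi-\frac12\chi\mathcal D\chi$, with $\mathcal D=-\Box+\zeta R+m^2$ and $j$ constant. The term $R\mathcal D^{-2}R$ is obtained by dropping the kinetic and linear terms and then inserting $\chi=j\mathcal D^{-1}R$. Inserting this solution in the full quadratic Lagrangian gives $\frac12j^2R\mathcal D^{-1}R$ instead.

More scalars of the same kind do not help. If their kinetic matrix is positive, it can be diagonalized together with the mass matrix. Tree-level exchange in flat space then gives the form factor $\sum_ij_i^2/(q^2+m_i^2)$, which has only simple poles. An exact double pole requires an indefinite kinetic matrix. This agrees with the wrong-sign pole known to occur in the propagator of (1) and (2) [3]. We therefore use Lagrange multipliers, as is customary in localizing such actions [4,13].

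## IV. Local to non-local

The variation of $G$ in (3) arises because the multiplier that enforces $\Box U=-R$ multiplies $R$. The idea is to replace $R$ by a total derivative that equals $R$ at linear order. The multiplier then appears only through its gradient.

### The local action

Let $e_a{}^\mu$ be an orthonormal frame, and define

$$
\partial_a=e_a{}^\mu\partial_\mu,\qquad \omega_{\mu ab}=e_{a\nu}\nabla_\mu e_b{}^\nu,\qquad w_a=\nabla_\mu e_a{}^\mu .
$$

Commuting two covariant derivatives gives

$$
\nabla_\mu\left(e_a{}^\mu w^a-e^{a\nu}\nabla_\nu e_a{}^\mu\right)=w_aw^a-\omega_{abc}\omega^{bac}-R .
$$

By orthonormality the bracket equals $2w^\mu$. Hence

$$
B\equiv-2\nabla_\mu w^\mu=R-w_aw^a+\omega_{abc}\omega^{bac}.\tag{7}
$$

This is the boundary term of teleparallel gravity. It depends on the frame, which we tie to the metric by the condition

$$
\nabla^\mu\omega_{\mu ab}=0 .\tag{8}
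$$

The ingredients have precedents. The quantity $\Box^{-1}B$ appears in non-local teleparallel gravity, with an unconstrained frame [14]. Condition (8) is Nakanishi's gauge for local Lorentz symmetry [15]. Localizing a non-local mass term through a constrained Stückelberg field follows the treatment of $A^2_{\min}$ in Yang–Mills theory [16].

The local theory is

$$
I=I_0-\int d^4x\sqrt{-g}\left[V(U)+p^\mu\partial_\mu S+\tfrac12\,\omega^\mu{}_{ab}\,\partial_\mu L^{ab}\right]+I_{\rm gh},\tag{9}
$$

$$
p_\mu=\partial_\mu U-2w_\mu,\qquad V=c_0+c_1U+c_2U^2 .
$$

Here $S$ and $L^{ab}=-L^{ba}$ are spacetime scalars. The minimal model has $c_0=c_1=0$ and $c_2=M^2\mu^2/12$. Classical scale invariance is broken only softly, by $V$.

To define $I_{\rm gh}$, parametrize the frame by the metric and six Lorentz parameters $\theta^{ab}$. Set

$$
Y^A=(U,\theta^{ab}),\qquad \Pi_A=(S,L^{ab}),\qquad F^A=\left(\nabla^\mu p_\mu,\ \tfrac12\nabla^\mu\omega_{\mu ab}\right).
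$$

The multiplier terms in (9) are $\int\sqrt{-g}\,\Pi_AF^A$. Introduce anticommuting fields $c^A,\bar c_A$ and the nilpotent transformation

$$
\delta_BY^A=c^A,\qquad \delta_B\bar c_A=\Pi_A,
$$

which leaves all other fields fixed. The multiplier terms and $I_{\rm gh}$ together are defined to be $\delta_B\int\sqrt{-g}\,\bar c_AF^A$.

### The reduction

Integration over $\Pi_A$ and the ghosts gives $\delta(F)\det(\delta F/\delta Y)$. Around flat space, $F^A$ is proportional to $\Box Y^A$, plus terms linear in the metric fluctuation $h_{\mu\nu}$, plus non-linear terms. Once $\Box^{-1}$ is specified, $F=0$ therefore has a unique solution order by order.

The determinant cancels the Jacobian of the delta function, and $I_0$ does not depend on $Y$. The integral over $Y$ thus evaluates $V$ on this solution, where $\Box U=-B$. We obtain

$$
I_{\rm NL}=I_0-\int d^4x\sqrt{-g}\;V(-\Box^{-1}B),\tag{10}
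$$

with $B$ computed in the frame (8). *This reduction is exact to all orders of perturbation theory, and no other non-local term is produced.*

At low energy the minimal model becomes

$$
I_{\rm NL}=\frac{M^2}{2}\int d^4x\sqrt{-g}\left[R-\frac{\mu^2}{6}\left(\Box^{-1}B\right)^2\right]+I_{\rm matter}.\tag{11}
$$

By (7), $B=R+O(h^2)$. The quadratic action is therefore that of RR, and the linearized equations are those of both RR and RT.

### The counterterms

We use the same premise as in the renormalization of (6). In dimensional regularization the counterterms are local and, up to field redefinitions, respect the non-anomalous symmetries [11,17]. Diffeomorphisms are gauge fixed as in (6), by a condition on the metric alone. It remains to show that only finitely many counterterms are allowed.

Assign dimension 0 to $h$, $Y$ and $c$, and dimension 2 to $\Pi$ and $\bar c$. Shifting $Y$ by terms $\Box^{-1}\partial\partial h$, which have degree zero in momentum, separates the quadratic action into that of $I_0$ and terms $\Pi\Box Y$ and $\bar c\Box c$. The propagator between fields of dimensions $d_i$ and $d_j$ thus scales at most as $q^{d_i+d_j-4}$.

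Every vertex other than $V$ has dimension four. A graph with $n_V$ insertions of $V$ therefore has superficial degree of divergence at most

$$
4-\sum_{\rm ext}d_i-4n_V .\tag{12}
$$

At $V=0$ the action is invariant under $\delta_B$, constant Lorentz rotations of the frame, and constant shifts of $U$. For any $V$ it is invariant under constant shifts of $\Pi$ and $\bar c$, because $F^A$ is a divergence. These fields thus occur only as $\partial\Pi$ and $\partial\bar c$, which have dimension three, so a counterterm contains at most one of them. There are four cases.

*(a) $n_V=0$, with no $\Pi$ or $\bar c$.* By ghost number such a term contains no $c$. Its $\delta_B$ variation is $c^A\delta/\delta Y^A$ acting on it, and no other term can cancel this. It is therefore independent of $Y$, and is a counterterm of $I_0$.

*(b) $n_V=0$, with one $\partial\Pi$.* The remaining factor is a covariant, shift-invariant quantity of dimension one, so it is linear in $\partial U$ or $\omega$. The parity-even possibilities are

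$$
\partial_aS\,\{\partial^aU,\ w^a\},\qquad \partial_cL^{ab}\,\{\omega^c{}_{ab},\ \delta^c_aw_b,\ \delta^c_a\partial_bU\}.\tag{13}
$$

The structure $\omega_{[ab]}{}^c$ is redundant, since $\omega_{[ab]}{}^\mu+e_{[a}{}^\mu w_{b]}=\nabla_\nu(e_{[a}{}^\mu e_{b]}{}^\nu)$ is identically conserved. The terms with $\partial\bar c$ are fixed by $\delta_B$. Rescaling $S$, $U$ and $L$ absorbs three of the five terms in (13), leaving two dimensionless couplings. Parity-violating matter adds finitely many analogous terms with $\epsilon_{abcd}$.

*(c) $n_V=1$.* The counterterm has dimension zero, so by covariance it is $\sqrt{-g}$ times a function of $U$. All other vertices contain $U$ only through derivatives, so the undifferentiated external $U$ legs attach to $V$. Hence

$$
\Delta V=z_0V+z_1V_U+z_2V_{UU},\tag{14}
$$

where subscripts denote derivatives and the $z_n$ do not depend on the $c_i$. A quadratic $V$ stays quadratic, and $\Delta c_2=z_0c_2$.

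*(d) $n_V\geq2$.* There is no overall divergence.

Thus *the theory is renormalizable with finitely many couplings, and $c_2$ is renormalized multiplicatively.* A small $\mu$ is technically natural, and no Planck-scale mass is generated for any of the new fields. The coupling $SR$ responsible for (3) is forbidden to all orders by the shift of $S$. The constant $c_0$ still needs the usual tuning of the vacuum energy.

We set the additional couplings in (13) to zero as renormalization conditions. By isotropy they would not affect the background found below.

## V. Late-time acceleration

We now work at low energy, with the ghosts set to zero. Vary the frame by $\delta e_a=-A^b{}_ae_b$, so that $\delta g_{\mu\nu}=2A_{(\mu\nu)}$. Then

$$
\delta w_a=\partial_aA^b{}_b-(\partial_b+w_b)A^b{}_a,
$$

$$
\delta\omega_{\mu ab}=e_a{}^\alpha e_b{}^\beta\left(-\nabla_\mu A_{[\alpha\beta]}+\nabla_\beta A_{(\alpha\mu)}-\nabla_\alpha A_{(\beta\mu)}\right).
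$$

Let $P$ be the tensor with frame components $P_{cab}=\partial_cL_{ab}$. Varying $\Pi$, $U$, $A_{[ab]}$ and $A_{(ab)}$ in (9) gives

$$
\nabla^\mu p_\mu=0,\qquad \nabla^\mu\omega_{\mu ab}=0,\qquad \Box S=V_U,\tag{15}
$$

$$
\nabla^cP_{cab}=4\,(\partial+w)_{[a}\,\partial_{b]}S,\tag{16}
$$

$$
M^2G_{ab}=T_{ab}+\Theta_{ab},\tag{17}
$$

where

$$
\begin{aligned}
\Theta_{ab}={}&2\,(\partial+w+p)_{(a}\,\partial_{b)}S-\eta_{ab}\left(V+2V_U+p^c\partial_cS\right)\\
&+\nabla^cP_{(ab)c}+P_{(a}{}^{cd}\omega_{b)cd}-\tfrac12\eta_{ab}P^{cde}\omega_{cde}.
\end{aligned}\tag{18}
$$

The tensor $\Theta_{ab}$ contains no curvature, so nothing multiplies $G_{ab}$.

As in the other non-local models, the retarded solution is selected by initial data. At a time when the scale factor is $a_*$, we take the frame to be comoving. We set $U$, $S$, $L$ and the normal components of $p$, $\partial S$ and $\partial L$ to zero.

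In a flat Friedmann universe the comoving frame satisfies (8), and $L=0$ solves (16), both by isotropy. Since $w_0=3H$, the first equation in (15) says that $a^3(\dot U-6H)$ is constant. The initial data make this constant zero, so

$$
p_\mu=0,\qquad U=6\mathcal N,\qquad \mathcal N=\ln(a/a_*).\tag{19}
$$

Using $\ddot S+3H\dot S=-V_U$ in (18), one finds that $S$ drops out:

$$
\rho_{\rm DE}=2\ddot S+6H\dot S+V+2V_U=V,\qquad P_{\rm DE}=-V-2V_U .\tag{20}
$$

For the minimal model with dust and radiation this gives

$$
H^2=\frac{\rho_m+\rho_r}{3M^2}+\mu^2\mathcal N^2,\qquad w_{\rm DE}=-1-\frac{2}{3\mathcal N},\tag{21}
$$

$$
\frac{\ddot a}{a}=-\frac{\rho_m+2\rho_r}{6M^2}+\mu^2\mathcal N(\mathcal N+1).\tag{22}
$$

The right side of (22) is negative at $\mathcal N=0$ and increases monotonically without bound. Hence *the Universe passes from deceleration to acceleration exactly once.* The integral $\int d\mathcal N/H$ diverges, so there is no singularity at a finite future time.

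The present data fix $\mu=H_0\sqrt{\Omega_{\rm DE}}/\mathcal N_0$. Starting at $a_*=10^{-9}a_0$ gives $w_{\rm DE}\simeq-1.03$ today, and $\mathcal N_0=60$ gives $-1.01$.

Equation (20) holds for any $V$. If $c_2<0$ and $V$ has a positive maximum, $w_{\rm DE}$ crosses $-1$ from below at that maximum. This is the direction of crossing suggested by DESI [18].

## VI. Perturbations

We take $V$ arbitrary and the matter to be irrotational dust of density $\rho$, and set $M=1$. A prime now denotes the conformal time derivative. For wavenumber $k$ define

$$
\mathcal H=a'/a,\qquad \Sigma=\bar S',\qquad D=\partial_\eta^2+2\mathcal H\partial_\eta+k^2,
$$

where $\bar S$ is the background value. Let $n$ be the unit normal to the time slices and $\bar e_i$ the spatial frame. The perturbed frame is

$$
e_0=n+\beta_i\bar e_i,\qquad e_i=\bar e_i+\beta_in+r_{ij}\bar e_j,\qquad r_{ij}=-r_{ji}.
$$

All estimates refer to a fixed compact time interval, and their constants are independent of $k$ for large $k$.

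### Scalar modes

Take $ds^2=a^2[-(1+2\Psi)d\eta^2+(1-2\Phi)d\mathbf x^2]$, with $\beta_i=\partial_i\beta$, $L^{i0}=\partial_i\ell$, $\delta S=s$ and $u=\delta U+6\Phi$. With a coordinate first index, the non-zero connection components are

$$
\begin{aligned}
\omega_{\eta i0}&=\partial_i(\Psi+\beta'),\\
\omega_{ji0}&=\left[\mathcal H(1-\Phi-\Psi)-\Phi'\right]\delta_{ij}+\partial_i\partial_j\beta,\\
\omega_{lij}&=(\delta_{lj}\partial_i-\delta_{li}\partial_j)(\Phi-\mathcal H\beta).
\end{aligned}
$$

They give $p_\eta=u'+2k^2\beta$ and $p_i=\partial_i[u-2(\Phi+\Psi+\beta')]$. Equations (15) and (16) become

$$
\begin{aligned}
D\beta&=-(\Phi+\Psi)'-2\mathcal H(\Phi+\Psi),\\
Du&=2k^2(\Phi+\Psi)-4\mathcal Hk^2\beta,\\
Ds&=\Sigma(\Psi'+3\Phi')-2a^2V_U\Psi-a^2V_{UU}\delta U,\\
D\ell&=-4(\Sigma\Phi+\mathcal Hs).
\end{aligned}\tag{23}
$$

The traceless, momentum and energy components of (17) are

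$$
\Phi-\Psi=2s+2\Sigma\beta+\ell'+3\mathcal H\ell,\tag{24}
$$

$$
2(\Phi'+\mathcal H\Psi)=-a^2\rho v+2s'+\Sigma(\delta U-2\Psi)-k^2\ell,\tag{25}
$$

$$
-2k^2\Phi-6\mathcal H(\Phi'+\mathcal H\Psi)=a^2\rho\delta+a^2V_U\delta U-2k^2s+\Sigma u'-k^2\ell' .\tag{26}
$$

The dust contrast and velocity potential obey $\delta'=k^2v+3\Phi'$ and $v'=-\mathcal Hv-\Psi$. The pressure perturbation from (18) is

$$
a^2\delta P_{\rm DE}=\Sigma u'-a^2(V_U+2V_{UU})\delta U-\tfrac13k^2(2s-4\Sigma\beta+\ell').
$$

As a check, both conservation laws for $\Theta_{ab}$ then follow from (23). Equations (24) and (25) give $\Psi$ and $\Phi'$ with regular coefficients, so the evolution is non-singular at every finite $k$, even where $w_{\rm DE}=-1$.

For large $k$ introduce

$$
Z=(u,\ u'/k,\ k\beta,\ \beta',\ ks,\ s',\ k^2\ell,\ k\ell'),\qquad Q=(\delta/k,\ kv).
$$

Eliminate $\Phi'+\mathcal H\Psi$ from (26) using (25), and solve the result together with (24). This gives

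$$
\Phi,\ \Psi=-\frac{a^2\rho\,\delta}{2k^2}+O\!\left(\frac{|Z|}{k}+\frac{|Q|}{k^3}\right).\tag{27}
$$

Thus $k\Phi$ and $k\Psi$ are $O(|Z|+|Q|)$. The same bound holds for $\Phi'$ by (25). It holds for $\Psi'$ by differentiating (24) and using (23) for $\ell''$.

Inserting these in (23) and the dust equations, we find

$$
Z'=kJZ+K_1Z+K_2Q,\qquad Q'=K_3Z+K_4Q .\tag{28}
$$

Here $J$ consists of four copies of $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. The matrices $K_i$ and their time derivatives are bounded uniformly in $k$. Since $J$ is antisymmetric, Grönwall's inequality gives

$$
|Z|+|Q|\le C\,(|Z_0|+|Q_0|),\tag{29}
$$

where the subscript marks initial values. The growth is bounded independently of $k$, so there is no gradient instability.

Next set $\tilde Z=Z+(kJ)^{-1}K_2Q$. By (28),

$$
\tilde Z'=(kJ+K_1)\tilde Z+O\big((|Z|+|Q|)/k\big).
$$

A second use of Grönwall's inequality gives $|Z|\le C(|Z_0|+|Q_0|/k)$.

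The Newtonian potential has size $|Q|/k$. Suppose that $s$, $\ell$ and their derivatives vanish initially, and that $u$, $u'/k$, $k\beta$ and $\beta'$ are initially at most of the size of the potential. Then $|Z_0|=O(|Q_0|/k)$. The error in (27) is $O(|Q_0|/k^2)$, one power of $k$ below the leading term. Restoring units,

$$
G_{\rm eff}=G\left[1+O(\mathcal H/k)\right],\qquad \Phi=\Psi\left[1+O(\mathcal H/k)\right].\tag{30}
$$

*The sub-horizon Newton coupling is constant for every $V$ and every $\mathcal N_0$.* Together with the absence of $G_{ab}$ in (18), this is the criterion by which RT passes LLR and RR fails it [9].

### Vector modes

Take $ds^2=a^2[-d\eta^2+(dx^i+N^id\eta)^2]$, with $r_{ij}=\partial_ir_j-\partial_jr_i$, $L^{i0}=\alpha_i$ and $\gamma_i=-\partial_jL^{ij}$. All vectors are transverse. With the first index along $n$ or $\bar e_l$,

$$
\begin{aligned}
a\,\omega_{0i0}&=\beta_i',& a\,\omega_{li0}&=\mathcal H\delta_{li}-\partial_{(l}N_{i)}+\partial_l\beta_i+\mathcal Hr_{il},\\
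a\,\omega_{0ij}&=\partial_{[j}N_{i]}-r_{ij}',& a\,\omega_{lij}&=-\partial_lr_{ij}+\mathcal H(\delta_{li}\beta_j-\delta_{lj}\beta_i).
\end{aligned}
$$

Suppressing the vector index, (8), (16) and the momentum component of (17) give

$$
\begin{aligned}
D\beta&=\tfrac12k^2N+\mathcal Hk^2r,& Dr&=-\tfrac12(N'+2\mathcal HN)-\mathcal H\beta,\\
D\alpha&=2\Sigma k^2r-\mathcal H\gamma,& D\gamma&=2\Sigma k^2\beta+\mathcal Hk^2\alpha,\\
\gamma'&=-k^2(N+\alpha).
\end{aligned}\tag{31}
$$

The last two equations imply

$$
\gamma=(N+\alpha)'+2\mathcal HN+3\mathcal H\alpha+2\Sigma\beta,\tag{32}
$$

which is also the traceless component of (17).

Define $y=\beta'+3\mathcal H\beta+k^2r$ and $z=k^2(r'+\frac12N-\beta)$. The first two equations in (31) become

$$
z=y'-\mathcal Hy+3(\mathcal H^2-\mathcal H')\beta,\qquad z'+2\mathcal Hz+k^2y=0 .\tag{33}
$$

Differentiating (32) and using (31) gives

$$
DN=\mathcal HN'-2\Sigma y+(\mathcal H^2-\mathcal H')(2N+3\alpha)+(8\mathcal H\Sigma-2\Sigma')\beta .\tag{34}
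$$

Eliminate $r$ in favour of $y$, and $\gamma$ by (32). Equations (31), (33) and (34) then show that $\mathcal X=(\beta,y,\alpha,kN)$ satisfies

$$
D\mathcal X=O(|\mathcal X'|+k|\mathcal X|).
$$

By Grönwall's inequality, the growth of $|\mathcal X'|^2+k^2|\mathcal X|^2$ is bounded uniformly in $k$.

### Remaining modes

The pseudoscalar parts of $r_{ij}$ and $L^{ij}$ decouple and are annihilated by $D$.

A transverse traceless perturbation $h_{ij}$ does not source $U$, $S$, $L$ or the Lorentz part of the frame. By (18), the frame components $\Theta_{ij}=-(V+2V_U)\delta_{ij}$ are then unperturbed, and

$$
h_{ij}''+2\mathcal Hh_{ij}'+k^2h_{ij}=0 .\tag{35}
$$

Gravitational waves propagate as in general relativity. This distinguishes the model from RT, which modifies their damping [6].

## VII. Conclusion

The local action (9) reduces exactly to the non-local action (10), which realizes the conformal-mode mass of the RR and RT models. Compared with [7], the reduction needs no truncation and leaves no extra terms, and a symmetry protects the small scale. Compared with RR, the Newton coupling is constant while the dark energy remains dynamical. Compared with RT, the model has an action, which (5) shows RT cannot have.

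Several limitations remain. "Renormalizable" is meant perturbatively, and unitarity is not claimed. The theory retains the spin-two ghost of (6) and has an indefinite kinetic matrix in the multiplier sector, as section III leads one to expect of an exact completion. Scale invariance is softly broken, and the vacuum energy is tuned. The perturbation results assume the renormalization conditions chosen after (14). They are linear, apply to a universe with dust, and allow growth on the Hubble time scale. A full post-Newtonian analysis and a fit of (21) to cosmological data are left for future work.
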